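\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diver}{{\rm div}}
\newcommand{\N}{{\bf N}}
\newcommand{\R}{{\bf R}}

\title{On a short proof of the improved $L^p$ Rellich inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the $L^p$ Rellich inequality of Barbatis and Tertikas, which involves the distance to a surface of codimension $k$ and an infinite series of logarithmic terms. We apply Schur's test to one explicit function, and we absorb all errors by a translation in the logarithmic variable. The accompanying Hardy inequality and the optimality of the constants are also proved.

\noindent{\bf AMS Subject Classification: 26D10 (35J20, 35A23)}\newline
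{\bf Keywords: Rellich inequality, Schur test, iterated logarithms, best constants}
\end{abstract}

\section{Introduction}

For $1<p<N/2$, Rellich's inequality takes the form
\begin{equation}
\int_{\Omega}|\Delta u|^pdx\geq\biggl(\frac{(p-1)N(N-2p)}{p^2}\biggr)^p\int_{\Omega}\frac{|u|^p}{|x|^{2p}}dx\,,\qquad u\in C^\infty_c(\Omega\setminus\{0\});
\label{rel}
\end{equation}
see Davies and Hinz \cite{DH}. The constant is sharp when $0\in\Omega$, but on a bounded domain further terms can be added. For $p=2$, Tertikas and Zographopoulos \cite{TZ} added an infinite series of iterated logarithms. Barbatis and Tertikas \cite{BT} did so for every $p>1$, with $|x|$ replaced by the distance to a surface of codimension $k>2p$. They also improved Owen's inequality \cite{O} for convex domains.

The proof in \cite{BT} integrates $|u|^p$ by parts against a weight with three free parameters. This produces a gradient term, which is estimated by a weighted version of the Hardy series of \cite{BFT}; that version needs a fourth parameter. Both steps rely on expansions to third order and on arranging the sign of the cubic terms. The sign is a delicate matter. Barbatis \cite{B}, who extended the method to higher order operators, computed the cubic terms in full. He found that the adjustable parameter drops out of their leading part when $(3p-2)k=2p(4p-3)$, and his theorem excludes this case unless $p>(13+\sqrt{105})/4$.

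Our aim is to prove the Rellich inequality of \cite{BT} without using any Hardy inequality and without computing any cubic term. The key remark is that a translation by $M$ in the variable $t=1+\log(D/d)$ raises the logarithmic series by at least $2Mt^{-3}$, while the errors remain $O(t^{-3})$ uniformly in $M$. A second order expansion is therefore enough, and no exceptional case arises.

\medskip
\noindent{\bf\large Statement of results}
\medskip

Throughout, $p>1$ and $\Omega$ is a domain in $\R^N$, $N\geq2$. The set $K$ is a closed, piecewise smooth surface of codimension $k$; it is a finite set if $k=N$, and it is $\partial\Omega$ if $k=1$. The function $d(x)=\dist(x,K)$ is assumed to be bounded in $\Omega$. Inequalities involving $\Delta d$ are meant in the sense of distributions.

On $(0,1]$ let $X_1(\theta)=(1-\log\theta)^{-1}$ and $X_{i+1}=X_1\circ X_i$. For $m\in\N\cup\{\infty\}$ put
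\[
\eta_m=\sum_{i=1}^mX_1\cdots X_i\,,\qquad \zeta_m=\sum_{i=1}^mX_1^2\cdots X_i^2\,.
\]
In integrals over $\Omega$ these functions are evaluated at $d(x)/D$. The four theorems below are those of \cite{BT}, with the same numbering. The main one is Theorem \ref{thmb}, and our proof of it is independent of Theorem \ref{thma}.

\begin{theorem}
{\bf (weighted improved Hardy inequality)}
Let $m\in\N\cup\{\infty\}$ and $s,\alpha,\beta,\gamma\in\R$. Put $H=(k+s-p)/p$ and $\psi=1+\alpha\eta_m+\beta\eta_m^2+\gamma\zeta_m$. Assume that $H\neq0$ and that $H(d\Delta d-k+1)\geq0$ in $\Omega\setminus K$. Then there is $D_0\geq\sup_\Omega d$ such that
\[
\int_\Omega d^s\psi|\nabla u|^pdx\geq\int_\Omega d^{s-p}\Bigl\{|H|^p\psi+\frac{\alpha}{2}|H|^{p-2}H(\eta_m^2+\zeta_m)+\frac{p-1}{2p}|H|^{p-2}\zeta_m\Bigr\}|u|^pdx
\]
whenever $D\geq D_0$ and $u\in C^\infty_c(\Omega\setminus K)$.
\label{thma}
\end{theorem}

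The constants of the Rellich inequality are best expressed through
\[
a=\frac{k-2p}{p}\,,\qquad b=\frac{k(p-1)}{p}\,,\qquad a+b=k-2.
\]
They are $Q=ab$ and
\[
G=\frac{p-1}{2p}|Q|^{p-2}(a^2+b^2)=\frac{p-1}{2p^3}|Q|^{p-2}\bigl\{k^2(p-1)^2+(k-2p)^2\bigr\}.
\]

\begin{theorem}
{\bf (improved Rellich inequality I)}
Assume that $k>2p$ and that $d\Delta d-k+1\geq0$ in $\Omega\setminus K$. Then there is $D_0\geq\sup_\Omega d$ such that
\begin{equation}
\int_\Omega|\Delta u|^pdx\geq Q^p\int_\Omega\frac{|u|^p}{d^{2p}}dx+G\sum_{i=1}^\infty\int_\Omega\frac{|u|^p}{d^{2p}}X_1^2\cdots X_i^2\,dx
\label{main}
\end{equation}
whenever $D\geq D_0$ and $u\in C^\infty_c(\Omega\setminus K)$. The ratio $D_0/\sup_\Omega d$ depends only on $p$ and $k$.
\label{thmb}
\end{theorem}

\begin{theorem}
{\bf (improved Rellich inequality II)}
Let $\Omega$ be convex, with $d=\dist(\cdot,\partial\Omega)$ bounded in $\Omega$. Then there is $D_0\geq\sup_\Omega d$ such that
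\[
\int_\Omega(\Delta u)^2dx\geq\frac14\int_\Omega\frac{|\nabla u|^2}{d^2}(1+\zeta_\infty)\,dx\geq\int_\Omega\frac{u^2}{d^4}\Bigl(\frac9{16}+\frac58\zeta_\infty\Bigr)dx
\]
whenever $D\geq D_0$ and $u\in C^\infty_c(\Omega)$.
\label{thmc}
\end{theorem}

To state the optimality of the constants, we put $\zeta_0=0$ and
\[
J_m[u]=\int_\Omega|\Delta u|^pdx-\int_\Omega\frac{|u|^p}{d^{2p}}\bigl(|Q|^p+G\zeta_m\bigr)dx\,,\qquad m\geq0.
\]
The constant $G$ is finite unless $k=2p<4$; for $p=2$ we read $|Q|^{p-2}$ as $1$.

\begin{theorem}
Let $D\geq\sup_\Omega d$. If $k\geq2$, assume that $K\cap\Omega\neq\emptyset$. Then, with infima taken over all non-zero $u\in C^\infty_c(\Omega\setminus K)$,
\begin{align*}
{\rm (i)}\quad&\inf\frac{\int_\Omega|\Delta u|^pdx}{\int_\Omega d^{-2p}|u|^pdx}\leq|Q|^p;\\
{\rm (ii)}\quad&\inf\frac{J_{m-1}[u]}{\int_\Omega d^{-2p}|u|^pX_1^2\cdots X_m^2\,dx}\leq G\,,\qquad m\geq1,\ G<\infty.
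\end{align*}
\label{thmd}
\end{theorem}

Several of our ingredients are known. Lemma \ref{schur} is Schur's test \cite{S} for the Green function. For $C^2$ supersolutions the resulting criterion has been obtained from Picone-type identities \cite{KY,RS,SYZ}; we need it for functions that are only Lipschitz. The function to which we apply it is a translate of the limiting profile of the test functions in \cite{BT}. Identity (\ref{ric}), the vector field method used for Theorem \ref{thma}, and the deduction of Theorem \ref{thmc} come from \cite{BFT,BT}. Our contribution is Lemma \ref{shift} and the short computations that it makes possible.

\section{Iterated logarithms and the weighted Hardy inequality}

From now on $X_i$, $\eta_m$ and $\zeta_m$ are regarded as functions of the Emden--Fowler variable
\[
t=1+\log(D/d)\geq1,
\]
and a prime denotes $d/dt$. Put $P_0=1$ and $P_i=X_1\cdots X_i$. Since $1/X_1=t$ and $1/X_{i+1}=1+\log(1/X_i)$, induction gives
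\begin{equation}
(1/X_{i+1})'=P_i\,,\qquad P_i'=-P_i\eta_i\,.
\label{diff}
\end{equation}
Hence $\eta_m'=-\sum_{1\leq j\leq i\leq m}P_iP_j$ for $m\in\N$, that is,
\begin{equation}
2\eta_m'+\eta_m^2=-\zeta_m\,.
\label{ric}
\end{equation}

\begin{lemma}
Let $m\in\N$, $M\geq0$ and $y(t)=\eta_m(t-M)$. Then for $t\geq2M+2$,
\begin{align*}
{\rm (i)}\quad&|y^{(j)}(t)|\leq j!\,(4/t)^{j+1},\qquad j=0,1,2,\ldots;\\
{\rm (ii)}\quad&{-2y'(t)}-y^2(t)\geq\zeta_m(t)+2Mt^{-3}.
\end{align*}
\label{shift}
\end{lemma}
{\em Proof.} By (\ref{ric}) we have $(1/\eta_m)'\geq1/2$. So $\eta_m(t)\leq2/(t-1)$, and $y(t)\leq4/t$ for $t\geq2M+2$. If $\Pi$ is a product of $n$ factors taken from $P_1,\ldots,P_m$, then by (\ref{diff}) $-\Pi'$ is a sum of products of $n+1$ such factors, and $-\Pi'\leq n\eta_m\Pi$. By induction $|\eta_m^{(j)}|\leq j!\,\eta_m^{j+1}$, which gives (i).

The left-hand side of (ii) equals $\zeta_m(t-M)$. Every term of $\zeta_m$ is decreasing and the first one is $t^{-2}$, so
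\[
\zeta_m(t-M)-\zeta_m(t)\geq(t-M)^{-2}-t^{-2}\geq2Mt^{-3}.
\]
This is (ii). $\hfill//$

\medskip
In the proofs of Theorems \ref{thma} and \ref{thmb} we use this function $y$ on the range $t\geq\max\{t_0,2M+2\}$. The large number $t_0$ and the constants in $O(\cdot)$ will depend only on $p$ and $k$ (and, in Theorem \ref{thma}, on $s,\alpha,\beta,\gamma$). Thanks to (i), {\em they depend neither on $m$ nor on $M$}. We choose $M$ last and then set
\begin{equation}
D_0=e^{\max\{t_0,2M+2\}}\sup_\Omega d\,.
\label{dzero}
\end{equation}
For $D\geq D_0$ every point of $\Omega\setminus K$ has $t$ in the required range.

The geometric assumption enters through a single formula. Under that assumption $d\Delta d-k+1$ is a distribution of one sign, hence a measure. Since $|\nabla d|=1$ a.e.\ and $\nabla t=-\nabla d/d$, the product rule gives, for $\mu\in\R$ and smooth $E=E(t)$,
\begin{equation}
\diver\bigl(d^{-\mu}E\,\nabla d\bigr)=d^{-\mu-1}\bigl\{(k-1-\mu)E-E'+E\,(d\Delta d-k+1)\bigr\}.
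\label{div}
\end{equation}
Nothing else from this section is needed for Theorem \ref{thmb}.

\medskip
{\em Proof of Theorem \ref{thma}.} Let $m$ be finite. By Lemma \ref{shift}(i) with $M=0$ and by (\ref{ric}), we have $\psi=1+O(t^{-1})$ and $\psi'=\alpha\eta_m'+O(t^{-3})$. Put $h=H+y/p$ and $\Phi=|h|^{p-2}h$, and take $t_0$ so large that $\psi>0$ and $|h-H|\leq|H|/2$. For the field $T=d^{s+1-p}\psi\Phi\nabla d$, integration by parts and Young's inequality give
\[
\int_\Omega|u|^p\diver T\leq\int_\Omega d^s\psi|\nabla u|^pdx+(p-1)\int_\Omega d^{s-p}\psi|h|^p|u|^pdx\,.
\]
As $\Phi$ has the sign of $H$, (\ref{div}) shows that $\diver T\geq d^{s-p}\{pH\psi\Phi-(\psi\Phi)'\}$. Hence $\int_\Omega d^s\psi|\nabla u|^pdx\geq\int_\Omega d^{s-p}W|u|^pdx$, where
\[
W=\psi\bigl\{|h|^p+p\Phi(H-h)-\Phi'\bigr\}-\psi'\Phi\,.
\]
By Taylor's formula,
\[
|h|^p+p\Phi(H-h)=|H|^p-\frac{p-1}{2p}|H|^{p-2}y^2+O(t^{-3}),\qquad \Phi'=\frac{p-1}{p}|H|^{p-2}y'+O(t^{-3}).
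\]
Therefore
\[
W=|H|^p\psi-\alpha|H|^{p-2}H\eta_m'+\frac{p-1}{2p}|H|^{p-2}(-2y'-y^2)+O(t^{-3}).
\]
We substitute $-\eta_m'=(\eta_m^2+\zeta_m)/2$ and apply Lemma \ref{shift}(ii), with $M$ large enough to absorb the last term. This proves the theorem for finite $m$. Since $D_0$ is independent of $m$ and $\zeta_m\leq\eta_m^2\leq16t^{-2}$, the case $m=\infty$ follows by dominated convergence. $\hfill//$

\section{The improved Rellich inequality}

This section contains the proofs of Theorems \ref{thmb}, \ref{thmc} and \ref{thmd}. We start with Schur's test.

\begin{lemma}
Let $v,f>0$ be locally Lipschitz and $V\geq0$ be continuous in $\Omega\setminus K$. Assume that
\[
-\Delta v\geq f\,,\qquad-\Delta(f^{p-1})\geq Vv^{p-1}
\]
in the sense of distributions. Then $\int_\Omega|\Delta u|^pdx\geq\int_\Omega V|u|^pdx$ for all $u\in C^\infty_c(\Omega\setminus K)$.
\label{schur}
\end{lemma}
{\em Proof.} Choose a smooth open set $U\Subset\Omega\setminus K$ that contains the support of $u$. Let $\Gamma$ be the inverse of $-\Delta$ in $U$ with Dirichlet boundary conditions; its kernel is non-negative and symmetric. By the weak maximum principle \cite[Theorem 8.1]{GT}, a weakly superharmonic function in $H^1(U)$ that is non-negative on $\partial U$ is non-negative in $U$. Hence $\Gamma f\leq v$ and $\Gamma(Vv^{p-1})\leq f^{p-1}$. Since $u=\Gamma(-\Delta u)$, H\"older's inequality gives
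\[
|u|^p\leq(\Gamma f)^{p-1}\,\Gamma\bigl(f^{1-p}|\Delta u|^p\bigr)\leq v^{p-1}\,\Gamma\bigl(f^{1-p}|\Delta u|^p\bigr).
\]
We multiply by $V$, integrate, and use the symmetry of $\Gamma$:
\[
\int_UV|u|^pdx\leq\int_Uf^{1-p}|\Delta u|^p\,\Gamma(Vv^{p-1})\,dx\leq\int_U|\Delta u|^pdx\,.
\]
This is the assertion. $\hfill//$

\medskip
{\em Proof of Theorem \ref{thmb}.} Here $a,b>0$. Put $r=1/a-1/b$ and, for a function $z$ of $t$,
\[
S_\pm[z]=1\pm rz-\frac{z'+z^2}{Q}\,.
\]
If $E>0$ and $E'=zE$, then $-\nabla(d^{-a}E)=d^{-a-1}(a+z)E\,\nabla d$. We apply (\ref{div}) with $\mu=a+1$, and note that $(a+z)(b-z)-z'=QS_+[z]$. This gives the first of the following inequalities, and exchanging $a$ and $b$ gives the second:
\begin{align}
-\Delta(d^{-a}E)&\geq Q\,d^{-a-2}E\,S_+[z]\qquad\mbox{if }z\geq-a,\label{la}\\
-\Delta(d^{-b}E)&\geq Q\,d^{-b-2}E\,S_-[z]\qquad\mbox{if }z\geq-b.\label{lb}
\end{align}

Fix $m\in\N$ and take $E(t)=P_m(t-M)^{-1/p}$, so that $z=y/p$. Write $S=S_+[z]$ and set
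\[
v=d^{-a}E\,,\qquad f=Q\,d^{-a-2}ES\,.
\]
Because $(a+2)(p-1)=b$, we have $f^{p-1}=Q^{p-1}d^{-b}(ES)^{p-1}$. The logarithmic derivative of $(ES)^{p-1}$ is $w=(p-1)(z+S'/S)$. By Lemma \ref{shift}(i),
\[
S=1+O(t^{-1}),\qquad S'=rz'+O(t^{-3}),\qquad S''=O(t^{-3}),
\]
and so
\begin{equation}
w=(p-1)(z+rz')+O(t^{-3}),\qquad w'=(p-1)z'+O(t^{-3}).
\label{w}
\end{equation}
For $t_0$ large, $S$ and $S_-[w]$ exceed $1/2$ and $w\geq-b$; also $z>0$. We apply (\ref{la}) to $v$ and (\ref{lb}) to $f^{p-1}$. Since $b+2-a(p-1)=2p$, the hypotheses of Lemma \ref{schur} hold with
\[
V=Q^pd^{-2p}\,S^{p-1}S_-[w]\,.
\]

It remains to bound $V$ from below. Let
\[
\sigma=\frac1Q+\frac{r^2}2=\frac12\Bigl(\frac1{a^2}+\frac1{b^2}\Bigr).
\]
From $\log(1+x)=x-x^2/2+O(|x|^3)$ and (\ref{w}) we get
\begin{align*}
\log S&=rz-z'/Q-\sigma z^2+O(t^{-3}),\\
\log S_-[w]&=-rw-w'/Q-\sigma w^2+O(t^{-3})\\
&=-(p-1)\bigl\{rz+(r^2+1/Q)z'+(p-1)\sigma z^2\bigr\}+O(t^{-3}).
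\end{align*}
In $(p-1)\log S+\log S_-[w]$ the terms $rz$ cancel, and we are left with
\[
\log\bigl(S^{p-1}S_-[w]\bigr)=-(p-1)\sigma(2z'+pz^2)+O(t^{-3})=\frac{p-1}{p}\,\sigma\,(-2y'-y^2)+O(t^{-3}).
\]
The error term does not depend on $M$. So by Lemma \ref{shift}(ii) there is $M=M(p,k)$ for which the right-hand side is at least $\frac{p-1}{p}\sigma\zeta_m$. Since $e^x\geq1+x$ and $\frac{p-1}{p}\sigma Q^p=G$, we conclude that
\[
V\geq d^{-2p}\bigl(Q^p+G\zeta_m\bigr)
\]
for all $D\geq D_0$, with $D_0$ given by (\ref{dzero}). As $D_0$ is independent of $m$, Lemma \ref{schur} and monotone convergence yield (\ref{main}). $\hfill//$

\medskip
{\bf Remark.} As in \cite{BT}, the smoothness of $K$ has played no role so far, and $k$ need not be an integer. The proof of Theorem \ref{thmb} applies unchanged to complex-valued $u$.

\medskip
{\em Proof of Theorem \ref{thmc}.} On a convex domain $d$ is concave, so $\Delta d\leq0$. Theorem \ref{thma} is thus available for $k=1$, $p=2$, $m=\infty$ and any $s<1$. We have $\int_\Omega(\Delta u)^2dx=\sum_i\int_\Omega|\nabla u_{x_i}|^2dx$, and the first inequality follows by applying that theorem to each $u_{x_i}$ with $s=\alpha=\beta=\gamma=0$. The second is the case $s=-2$, $\alpha=\beta=0$, $\gamma=1$, for which $H=-3/2$. $\hfill//$

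\medskip
{\em Proof of Theorem \ref{thmd}.} We first reduce to one variable. Pick a point near which $K$ is smooth, lying in $\Omega$ if $k\geq2$. Near it we use normal coordinates $x=\xi+d\,\nu$, where $\xi\in K$ and $\nu$ is a unit normal at $\xi$; if $k=1$ we keep one side of $K$ that lies in $\Omega$. In these coordinates
\[
d^{-k}dx=(1+O(d))\,dt\,d\nu\,d\xi\,,\qquad d\Delta d=k-1+O(d);
\]
for the latter see \cite[Theorem 3.2]{AS}. Let $\phi=\phi(\xi)\geq0$ be smooth, with small support and $\iint\phi^pd\nu\,d\xi=1$ (so $\phi$ is a constant if $k=N$). Then $\nabla\phi\cdot\nabla d=0$ and $\Delta\phi=O(1)$.

Let $h(t)$ be smooth, with compact support lying far to the right. Then $u=\phi\,d^{-a}h$ belongs to $C^\infty_c(\Omega\setminus K)$, and by (\ref{div})
\[
-\Delta u=d^{-a-2}\bigl\{\phi\,Lh+O(d)(|h|+|h'|)\bigr\},\qquad Lh=Qh+Rh'-h'',\quad R=b-a.
\]
Since $(a+2)p=k$ and $d=De^{1-t}$, it follows that for any fixed bounded $W(t)$,
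\begin{equation}
\int_\Omega|\Delta u|^pdx=\int|Lh|^pdt+O({\cal E}),\qquad\int_\Omega\frac{|u|^p}{d^{2p}}W\,dx=\int|h|^pW\,dt+O({\cal E}),
\label{red}
\end{equation}
where ${\cal E}=\int e^{-t}(|h|+|h'|+|h''|)^pdt$.

Let $\chi(\theta)=\exp\{-1/((\theta-1)(2-\theta))\}$ on $(1,2)$, and $\chi=0$ elsewhere. We shall let $\epsilon\to0$; all constants below are independent of $\epsilon$. For (i) take $h=\chi(\epsilon t)$. Then ${\cal E}=O(1)$, $\|h\|_p\to\infty$ and $\|Lh-Qh\|_p=O(\epsilon)\|h\|_p$, so (i) follows from (\ref{red}).

For (ii) we cut off in the next logarithm, $\tau=1/X_{m+1}$, which satisfies $d\tau=P_m\,dt$. Take
\[
h=\rho^{1/p},\qquad\rho=\frac{\chi(\epsilon\tau)}{P_m}\,.
\]
With $\lambda=\chi'/\chi$, we have, where $\rho>0$,
\[
Y:=\frac{\rho'}{\rho}=\eta_m+\epsilon P_m\lambda(\epsilon\tau),\qquad Lh=(Q+Z)h,\qquad Z=\frac{RY-Y'}{p}-\frac{Y^2}{p^2}\,.
\]
Let $\Lambda=1+|\lambda|+|\lambda'|$, evaluated at $\epsilon\tau$. Then $Y=O(\Lambda t^{-1})$ and $Y'=O(\Lambda t^{-2})$. Every product $\chi\Lambda^n$ is bounded, and $1/P_m\leq t(1+\log t)^{m-1}$. Hence ${\cal E}=O(1)$ and
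\begin{equation}
\int\rho\,\Lambda^nt^{-q}dt=O(1)\qquad\mbox{for all }n\geq0,\ q>2.
\label{err}
\end{equation}
For all real $Z$ we have
\[
|Q+Z|^p=|Q|^p+p|Q|^{p-2}QZ+\frac{p(p-1)}2|Q|^{p-2}Z^2+O\bigl(|Z|^q+|Z|^{p+3}\bigr).
\]
Here $q=3$, except that when $Q=0$ and $p>2$ we take $q=p$ and the first three terms vanish. We multiply by $\rho$ and integrate, using (\ref{err}) and the identities $\int\rho Y\,dt=0$ and $\int\rho Y'dt=-\int\rho Y^2dt$. Since $2Q+R^2=a^2+b^2$, the result is
\[
\int|Lh|^pdt=|Q|^p\int\rho\,dt+G\int\rho Y^2dt+O(1).
\]
Next, an integration by parts and (\ref{ric}) give
\[
\int\rho\,(Y^2-\zeta_m)\,dt=\int\rho\,(Y-\eta_m)^2dt=\epsilon\int_1^2\chi\lambda^2d\theta\,.
\]
By (\ref{red}), therefore, $J_m[u]=O(1)$. The denominator in (ii) equals
\[
\int\rho P_m^2dt+O(1)=\epsilon^{-1}\int_1^2\chi\,d\theta+O(1),
\]
and $J_{m-1}[u]-J_m[u]$ is $G$ times this denominator. So the quotient in (ii) tends to $G$. $\hfill//$

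\medskip
{\bf Remark.} On the support of these test functions $X_m\to0$ uniformly as $\epsilon\to0$. If $X_m^2$ is replaced by $X_m^{2-\delta}$, $\delta>0$, in the denominator of (ii), the quotient therefore tends to $0$. Thus the exponents in (\ref{main}) are optimal as well.

\end{document}
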